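# A short proof of the Graczyk–Małecki theorem on non-colliding particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graczyk and Małecki showed that a large class of repelling particle systems have unique strong non-colliding solutions, even when started from a collision. We give a short proof without symmetric polynomials. Solutions started from distinct positions converge by an $\ell^1$ contraction, and a pathwise argument shows that their limit separates instantly. The original statement also allows drifts that are merely non-increasing. For these we prove existence and uniqueness, and we show by an example that the non-collision assertion can fail.

## 1. Introduction

### Setting

Let $W=\{x\in\mathbb R^p:x_1<\dots<x_p\}$ and let $B$ be a $p$-dimensional Brownian motion. Consider

$$
dX_i=\sigma_i(X_i)\,dB_i+\mu_i(X)\,dt,\qquad 
\mu_i(x)=b_i(x_i)+\sum_{j\ne i}\frac{H_{ij}(x_i,x_j)}{x_i-x_j}. \tag{1}
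$$

The functions $\sigma_i,b_i,H_{ij}$ are continuous, and $H_{ij}(u,v)=H_{ji}(v,u)\ge0$.

For $i<j$ write $F_{ij}(x)=H_{ij}(x_i,x_j)/(x_j-x_i)$. This force is nonnegative on $W$. It enters $\mu_j$ with a plus sign and $\mu_i$ with a minus sign. We use two consequences.

First, for $\ell(x)=\sum_i i\,x_i$,

$$
\ell(\mu(x))=\sum_i i\,b_i(x_i)+\sum_{i<j}(j-i)F_{ij}(x). \tag{2}
$$

Second, the forces inside a block $k,\dots,l$ cancel, so on $W$ the sum $\mu_k+\dots+\mu_l$ equals

$$
D_{kl}(x)=\sum_{i=k}^l\Big(b_i(x_i)+\sum_{j\notin[k,l]}\frac{H_{ij}(x_i,x_j)}{x_i-x_j}\Big). \tag{3}
$$

The function $D_{kl}$ is continuous on the larger set $O_{kl}=\{x\in\overline W:x_{k-1}<x_k,\ x_l<x_{l+1}\}$, where $x_0=-\infty$ and $x_{p+1}=+\infty$.

The hypotheses of [GM] are as follows, with $c$ a constant.

* **(C1)** $|\sigma_i(u)-\sigma_i(v)|^2\le\rho(|u-v|)$ for $u\ne v$, where $\rho>0$ is Borel and $\int_{0+}du/\rho(u)=\infty$. Each $b_i$ is Lipschitz or non-increasing.
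* **(C2)** $\sigma_i^2(u)+u\,b_i(u)\le c(1+u^2)$ and $H_{ij}(u,v)\le c(1+|uv|)$.
* **(A1)** $H_{ij}(w,z)/(z-w)\le H_{ij}(u,v)/(v-u)$ for $w<u<v<z$.
* **(A2)** $\sigma_i^2(u)+\sigma_j^2(v)\le c(u-v)^2+4H_{ij}(u,v)$ for $i\ne j$.
* **(A3)** For $i<j<k$ and $u<v<w$,
$$H_{ij}(u,v)(v-u)+H_{jk}(v,w)(w-v)\le H_{ik}(u,w)(w-u)+c(v-u)(w-v)(w-u).$$
* **(A4)** For $k<l$, the set
$$G_{kl}=\{a:\sigma_i^2(a)+\sigma_j^2(a)+H_{ij}(a,a)=0\ \text{ for all }k\le i<j\le l\}$$
consists of isolated points, and $D_{kl}(x)\ne0$ whenever $x\in O_{kl}$ and $x_k=\dots=x_l\in G_{kl}$.
* **(A5)** $b_i\le b_j$ for $i<j$.

References to the wording and numbering of [GM] are to its arXiv text. We state (A4) in the form used in the proof of its Proposition 4. The printed version has $k<i<j<l$, which would give $G_{k,k+1}=\mathbb R$, and it renumbers the particles outside the block.

A *solution* is a continuous adapted $\overline W$-valued process on $[0,\infty)$ that satisfies (1) in integral form. For the drift integral to make sense, we require $X(t)\in W$ for almost every $t$, with $\mu(X)$ locally integrable. Allowing improper integrals, as [GM] does, adds nothing: by (2) and $F_{ij}\ge0$, they converge absolutely.

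### Previous results

Theorem 1 of Graczyk and Małecki [GM] states the following.

> Under (C1), (C2) and (A1)–(A5), equation (1) has a unique strong non-exploding solution from every $x\in\overline W$, and almost surely there is no collision at any $t>0$.

Their proof solves an auxiliary equation for the elementary symmetric polynomials of the particles and recovers the particles as roots. One induction handles the degenerate points $G_{kl}$. A second induction, over the Itô decompositions of $p(p-1)/2$ symmetric polynomials in the squared gaps, shows that the particles separate. I know of no simpler earlier proof in this generality.

Constant $H$ had been treated by Cépa and Lépingle [CL] using multivalued equations. For Dyson's Brownian motion, see also [RS] and [AGZ, §4.3]. Małecki [M] has recently developed a theory for root systems and configuration-dependent coefficients, under different boundary hypotheses. It again uses invariant polynomials, together with a local-time analysis of the faces of the chamber. Lenczewska, Małecki and Sołtysiak [LMS] build on it to solve the squared Bessel systems for all parameters.

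### Results of this paper

In place of (A5) we use the following condition.

* **(∗)** For each $R$ there is $\kappa\ge0$ such that $b_i(u)-b_j(v)\le\kappa\,\big(v-u+H_{ij}(u,v)\big)$ whenever $i<j$ and $-R\le u<v\le R$.

**Theorem 1.** *Assume (C1), (C2), (A1)–(A4) and (∗). For every $x\in\overline W$, equation (1) has a pathwise unique, non-exploding strong solution starting at $x$. Almost surely, $X(t)\in W$ for all $t>0$.*

Under (A5) we have $b_i(u)-b_j(v)\le b_j(u)-b_j(v)$, so (∗) is automatic for Lipschitz drifts. Thus Theorem 1 contains the whole Lipschitz case of the Graczyk–Małecki theorem. By compactness, (∗) also holds for arbitrary continuous drifts if $H_{ij}(a,a)>0$ for all $a$ and $i<j$.

This leaves the non-increasing drifts that violate (∗). The argument in [GM] does not cover them: its non-collision result, Proposition 6, assumes (A5) and "Lipschitz or non-*decreasing*" drifts, which imply (∗). The next theorem settles this case.

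**Theorem 2.** *Assume only (C1), (C2) and (A1)–(A5).*

*(a) For every $x\in\overline W$, equation (1) has a pathwise unique, non-exploding strong solution starting at $x$.*

*(b) This solution can collide with positive probability, even when $p=2$ and $x\in W$.*

Every assertion of the printed theorem is therefore proved below, except for one that is false.

The main new contribution is the construction in Steps 3–5 of Section 3. It replaces both families of polynomials, the auxiliary equation, the root map and both inductions. Condition (∗) and Theorem 2 also appear to be new.

Several ingredients are borrowed, and we prove them again in full. Step 1 is the uniqueness computation of [GM], which we also use for existence. Step 2 is McKean's argument with the logarithm of the Vandermonde determinant, as in [RS] and [GM], with an added linear term. Approximation from inside $W$ is used for Dyson's model in [AGZ]. The idea that a motionless block contradicts (A4) comes from [GM].

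Our construction uses (C1) and (A1). It does not recover the side remark in [GM] on weak existence without these two conditions.

## 2. Standard facts

Besides Itô calculus, we use four textbook results.

**(T1) Skorokhod** [IW, Theorem IV.2.3]. An SDE with continuous coefficients on $\mathbb R^p$ has a weak solution up to its explosion time.

**(T2) Yamada–Watanabe** [K, Lemma 21.17]. For a given initial law, weak existence and pathwise uniqueness imply strong existence.

**(T3) Le Gall** [RY, Lemma IX.3.3]. Let $\rho>0$ be Borel with $\int_{0+}du/\rho(u)=\infty$. Let $Z$ be a continuous semimartingale with $\int_0^t\mathbf 1_{\{Z\ne0\}}\,d\langle Z\rangle/\rho(|Z|)<\infty$ for all $t$. Then $Z$ and $-Z$ have zero local time at $0$. Hence, by Tanaka's formula and with $\operatorname{sgn}0=0$,
$$d|Z|=\operatorname{sgn}(Z)\,dZ,\qquad \mathbf 1_{\{Z=0\}}\,dZ=0.$$

**(T4) Maximal inequality.** A nonnegative continuous local supermartingale $S$, possibly defined only on a stochastic interval $[0,\zeta)$, satisfies $\mathbb P(\sup S>\lambda)\le\mathbb E S_0/\lambda$.

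## 3. Proof of Theorem 1

### Step 1. Contraction

By (C1) there is $L\ge1$ with $\operatorname{sgn}(u-v)(b_i(u)-b_i(v))\le L|u-v|$ for all $i,u,v$. Write $|x|_1=\sum_i|x_i|$.

**Lemma 1.** *Assume (C1) and (A1). If $X,Y$ are solutions from $x,y\in\overline W$ driven by the same $B$, then for every $\varepsilon>0$,*
$$\mathbb P\Big(\sup_{t\ge0}e^{-Lt}|X(t)-Y(t)|_1>\varepsilon\Big)\le\frac{|x-y|_1}{\varepsilon}.$$
*In particular, pathwise uniqueness holds.*

*Proof.* Put $s_i=\operatorname{sgn}(X_i-Y_i)$. By (C1) and (T3), the process $|X-Y|_1$ is a local martingale plus the time integral of
$$\sum_i s_i\big(b_i(X_i)-b_i(Y_i)\big)+\sum_{i<j}(s_j-s_i)\big(F_{ij}(X)-F_{ij}(Y)\big).$$
The first sum is at most $L|X-Y|_1$.

Consider the second sum at a time when $X,Y\in W$. If $s_j>s_i$, then $X_i\le Y_i<Y_j\le X_j$, so $F_{ij}(X)\le F_{ij}(Y)$ by (A1) and continuity. The case $s_j<s_i$ is symmetric. So the second sum is nonpositive.

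Thus $e^{-Lt}|X-Y|_1$ is a local supermartingale, and (T4) applies. ∎

The same proof works for solutions defined up to a stopping time.

### Step 2. Starting inside $W$

Call $X$ a *maximal solution in $W$* if it is $W$-valued, satisfies (1) on $[0,\zeta)$ for a stopping time $\zeta>0$, and on $\{\zeta<\infty\}$ leaves every compact subset of $W$ before time $\zeta$. Its initial value may be random.

**Lemma 2.** *Assume (C2), (A2), (A3) and (∗). Every maximal solution in $W$ has $\zeta=\infty$ almost surely.*

*Proof.* By conditioning, we may assume that $X(0)$ lies in a fixed compact subset of $W$. Let $\mathcal L=\sum_i(\frac12\sigma_i^2\partial_i^2+\mu_i\partial_i)$. We omit the arguments of the coefficients. By (C2),
$$\mathcal L|x|^2=\sum_i(\sigma_i^2+2x_ib_i)+2\sum_{i<j}H_{ij}\le C(1+|x|^2).$$
By (T4), $e^{-Ct}(1+|X|^2)$ is almost surely bounded on $[0,\zeta)$. It therefore suffices to show that, for each large $R$, the event
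$$N_R=\Big\{\zeta<R,\ \sup_{t<\zeta}|X(t)|<R\Big\}$$
is null.

Put $d_{ij}=x_j-x_i$ and $U=-\sum_{i<j}\log d_{ij}$. For $i<j$,
$$F_{ij}\,(\partial_j-\partial_i)U=-\frac{2H_{ij}}{d_{ij}^2}+\sum_{m\ne i,j}\frac{H_{ij}}{(x_i-x_m)(x_j-x_m)}.$$
Summing over pairs and grouping the last terms by triples gives
$$\mathcal LU=\sum_{i<j}\frac{\sigma_i^2+\sigma_j^2-4H_{ij}}{2d_{ij}^2}
+\sum_{i<j<k}\frac{H_{ij}d_{ij}+H_{jk}d_{jk}-H_{ik}d_{ik}}{d_{ij}d_{jk}d_{ik}}
+\sum_{i<j}\frac{b_i-b_j}{d_{ij}}.$$
The first two sums are bounded above, by (A2) and (A3). For $|x|\le R$, the third is at most $\kappa\sum_{i<j}(1+F_{ij})$ by (∗). Hence, by (2), the function $V=U-\kappa\ell$ satisfies
$$\mathcal LV\le K\quad\text{and}\quad V\ge-K\qquad\text{on }W\cap\{|x|\le R\}$$
for some constant $K\ge0$.

Stop the process $V(X(t))+K(1+R-t)$ when $t$ or $|X(t)|$ reaches $R$. The result is a nonnegative local supermartingale on $[0,\zeta)$, so it is almost surely bounded. On $N_R$, both $|X|$ and $U(X)$ are therefore bounded on $[0,\zeta)$. This keeps $X$ in a compact subset of $W$, contrary to maximality. So $N_R$ is null. ∎

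The chamber $W$ is diffeomorphic to $\mathbb R^p$, with coordinates $x_1$ and $\log(x_{i+1}-x_i)$. So (T1) and Itô's formula give a maximal weak solution from each point of $W$. By Lemma 2 it is global.

Set $\mu=0$ outside $W$. By Lemma 2, every solution of the resulting SDE on $\mathbb R^p$ that starts in $W$ stays there. Lemma 1 and (T2) now give **a strong $W$-valued solution from every point of $W$**. We have not yet used (A4).

### Step 3. Passing to the limit

Let $x\in\overline W$. Choose $x^n\in W$ with $|x^n-x|_1\le4^{-n}$. Let $X^n$ be the strong solutions from $x^n$, all driven by the same $B$.

Apply Lemma 1 to $X^n$ and $X^{n+1}$ with $\varepsilon=2^{-n}$. By Borel–Cantelli, $X^n$ converges almost surely, locally uniformly in time. The limit $X$ is continuous, $\overline W$-valued and adapted to the augmented filtration of $B$, and $X(0)=x$.

Since $\sigma_i$ is continuous, $M_i^n=\int_0^\cdot\sigma_i(X_i^n)\,dB_i$ converges to $M_i=\int_0^\cdot\sigma_i(X_i)\,dB_i$ locally uniformly in probability. Pass to a subsequence along which this convergence is almost sure. By (2),
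$$\sum_{i<j}(j-i)\int_0^tF_{ij}(X^n)\,ds=\ell\big(X^n(t)-x^n-M^n(t)\big)-\sum_i i\int_0^tb_i(X_i^n)\,ds.$$
The right side converges. By Fatou's lemma, almost surely, for all $t$ and $i<j$,

$$
\int_0^t\liminf_n F_{ij}(X^n)\,ds\le\sup_n\int_0^tF_{ij}(X^n)\,ds<\infty. \tag{4}
$$

### Step 4. The times at which $X\in W$ are dense

Almost surely, each $M_i$ is constant on every interval on which its bracket is constant [RY, Proposition IV.1.13]. Fix a path with this property and those of Step 3.

Suppose that $X\notin W$ throughout some open interval. Choose a time in that interval at which the number of strict inequalities $X_i<X_{i+1}$ is largest. These inequalities persist nearby, and by maximality no others appear. So there are $k<l$ and a compact interval $I$ of positive length on which
$$X_{k-1}<X_k=\dots=X_l<X_{l+1}.$$

Let $k\le i<j\le l$. If $H_{ij}(X_k,X_k)$ were positive somewhere on $I$, then $F_{ij}(X^n)\to\infty$ on a subinterval, contradicting (4). So it vanishes on $I$. By (A2), so do $\sigma_i(X_k)$ and $\sigma_j(X_k)$.

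Thus $M_k,\dots,M_l$ are constant on $I$, and $X_k(I)\subset G_{kl}$. The points of $G_{kl}$ are isolated, so $X_k,\dots,X_l$ are also constant on $I$.

Now add the equations for $X_k^n,\dots,X_l^n$ over $I$, using (3). Since $D_{kl}(X^n)\to D_{kl}(X)$ uniformly on $I$, letting $n\to\infty$ gives
$$0=\int_I D_{kl}(X(t))\,dt.$$
The integrand is continuous and, by (A4), never zero. This is a contradiction.

### Step 5. Conclusion

On any compact time interval on which $X\in W$, we have $\mu(X^n)\to\mu(X)$ uniformly, so $X$ satisfies (1) there.

Fix a rational $q>0$. On the event $\{X(q)\in W\}$, the process $X(q+\cdot)$, up to its first exit from $W$, is therefore a maximal solution in $W$. By Lemma 2 it never exits.

By Step 4, the open set $\{t>0:X(t)\in W\}$ almost surely contains arbitrarily small rationals. Hence $X(t)\in W$ for all $t>0$, and
$$X(t)=X(s)+M(t)-M(s)+\int_s^t\mu(X)\,du\qquad(0<s<t).$$
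By (4), $\mu(X)$ is integrable on $(0,t)$, so we may let $s\downarrow0$. Thus $X$ is a global strong solution from $x$ with no collision at positive times. It is unique by Lemma 1. This proves Theorem 1. ∎

## 4. The remaining drifts: proof of Theorem 2

### (b) A counterexample to non-collision

Let $r=e^{-4}$ and define a continuous non-decreasing function by
$$g(u)=0\ \ (u\le0),\qquad g(u)=\frac4{\log(1/u)}\ \ (0<u<r),\qquad g(u)=1\ \ (u\ge r).$$
Take $p=2$ and
$$\sigma_i(u)=2\sqrt{|u|\wedge1},\qquad b_i=1-g,\qquad H_{12}(u,v)=H_{21}(u,v)=(|u|+|v|)\wedge2.$$

All the hypotheses hold:

* (C1) holds with $\rho(u)=4u$, since $b_i$ is non-increasing.
* (C2) holds because the coefficients are bounded.
* For $u<v$, the ratio $H_{12}(u,v)/(v-u)$ is the minimum of $2/(v-u)$ and $1+2\operatorname{dist}(0,[u,v])/(v-u)$. Neither increases when $[u,v]$ is enlarged, which gives (A1).
* (A2) holds with $c=0$, (A3) is vacuous, and (A5) is trivial.
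* $G_{12}=\{0\}$ and $D_{12}(0,0)=2$, which gives (A4).

Let $Y$ solve
$$dY=2\sqrt Y\,dB_2+(2-g(Y))\,dt,\qquad Y(0)=e^{-8},$$
up to its exit time $\tau$ from $(0,r)$, where the coefficients are smooth. The drift is at least $1$, so $\mathbb E\tau\le r$.

On $(0,r)$ we have $g'=g^2/(4u)$, and hence $2ug''+(2-g)g'=0$. So $g(Y(t\wedge\tau))$ is a bounded martingale. It starts at $1/2$ and ends in $\{0,1\}$. Therefore $\mathbb P(Y(\tau)=0)=1/2$.

For $0<u<r$ we have $\mu_1(0,u)=0$ and $\mu_2(0,u)=2-g(u)$. Also $\sigma_1(0)=0$. So $(0,Y)$ solves (1) up to time $\tau$. By Lemma 1, every solution from $(0,e^{-8})$ agrees with it up to $\tau$, and thus collides with probability at least $1/2$. ∎

### (a) Existence and uniqueness without (∗)

Lemma 1 gives uniqueness. For existence we repeat Step 3 with approximate drifts. We then identify the limit by local-time arguments of the kind used in [CL], [M] and [LMS].

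Let $b_i^n$ be the piecewise linear interpolation of $b_i$ on a locally finite grid, common to all $i$ and so fine that $\sum_i\sup|b_i^n-b_i|\le4^{-n}$. These drifts satisfy (C2), (A5) and (C1), the last with the same $L$. They are locally Lipschitz, so they satisfy (∗). Step 2 gives strong $W$-valued solutions $X^n$ with drifts $b_i^n$, started at the points $x^n$ of Step 3.

When we compare $X^n$ and $X^{n+1}$ as in Lemma 1, the drift bound increases by at most $\delta_n=2\cdot4^{-n}$. Since $L\ge1$, the process $e^{-Lt}(|X^n-X^{n+1}|_1+\delta_n)$ is a local supermartingale. So Step 3 again gives $X$, $M$ and (4).

By (4), the paths $X^n-x^n-M^n$ have variation bounded uniformly in $n$ on each compact interval. Their limit $A=X-x-M$ thus has locally finite variation, and $X$ is a semimartingale. As in Step 4, summing over a block $k\le l$ gives
$$dA_k+\dots+dA_l=D_{kl}(X)\,dt\quad\text{on the open set }\{t:X(t)\in O_{kl}\}.$$

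For $Z=X_j-X_i$ with $i<j$, condition (A2) gives $d\langle Z\rangle/Z\le(cZ+4F_{ij}(X))\,dt$ on $\{Z>0\}$. This is locally integrable by (4). So (T3), with $\rho(u)=u$, gives $\mathbf 1_{\{Z=0\}}\,dZ=0$. Taking finite-variation parts, $dA_i=dA_j$ on $\{X_i=X_j\}$. Consequently, for $k\le i\le l$,

$$
(l-k+1)\,dA_i=D_{kl}(X)\,dt\quad\text{on }E_{kl}=\{t:X(t)\in O_{kl},\ X_k(t)=X_l(t)\}. \tag{5}
$$

Let $k<l$. By (4) and (A2), $X_k(t)\in G_{kl}$ for almost every $t\in E_{kl}$. Each $a$ in the countable set $G_{kl}$ has $\sigma_k(a)=0$. By (C1), we may therefore apply (T3) to $X_k-a$, which gives $dA_k=0$ on $\{X_k=a\}$. Comparing this with (5) and (A4) shows that $E_{kl}$ is Lebesgue-null.

Thus $X(t)\in W$ for almost every $t$, and $\mu(X)$ is locally integrable by (4). For fixed $i$, the sets $E_{kl}$ with $k\le i\le l$ partition the time axis. By (5), only $E_{ii}$ carries $dA_i$, and there $dA_i=\mu_i(X)\,dt$. Hence $X$ is a global strong solution of (1). ∎
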